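\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\app}{\mathrm{App}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Appell Functions and Sen's Conjecture]{Appell Functions, Positive
Series, and Sen's Conjecture for CHL Dyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sen's positivity conjecture for the $\oZ_N$ CHL models with
$N=2,3,5,7$: the Fourier coefficients of the inverse Siegel modular form
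that count single-centered black holes all have the predicted sign. The
conjecture was known for $N=1$, and these are the remaining models for
which it was posed.

The proof uses a cone spanned by higher-level Appell functions and theta
terms with nonnegative coefficients, which is closed under products and
symmetric powers. The cone accounts exactly for all walls of marginal
stability that end at one cusp. The other walls are shown to change each
coefficient by less than its size, for all charges at once.
\end{abstract}

\maketitle

\section{Introduction}
We determine the signs of a family of Fourier coefficients of meromorphic
Siegel modular forms by keeping track of positivity when a theta quotient
is split into Appell and theta functions.

The index of quarter-BPS dyons in the $\oZ_N$ CHL model is a Fourier
coefficient of $1/\widetilde\Phi$, where $\widetilde\Phi$ is a Siegel
modular form of weight $\frac{24}{N+1}-2$ \cite{JS,DJS,DS}. The
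coefficient depends on the chamber in which $1/\widetilde\Phi$ is expanded.
In the chamber containing the attractor point of the charge, it counts
single-centered black holes. Because their horizons are spherically
symmetric, Sen~\cite{Sen} predicted that this index is positive, and he
tested the prediction on finitely many charges for $N=1,2,3,5,7$.

To state the result, we fix $N\in\{2,3,5,7\}$ and set
$\kappa=\frac{24}{N+1}$ and $h=\frac{2\kappa}{N-1}$. For
$\gamma=(m,n,\ell)\in\oZ^3$, let
\[
 X^\gamma=p^mq^ny^\ell,\qquad
 \Delta(\gamma)=\ip\gamma\gamma=\frac{4mn}{N}-\ell^2 .
\]
We call $\gamma$ \emph{untwisted} if $N$ divides both $m$ and $n$, and
\emph{twisted} otherwise. The untwisted vectors with $\Delta=-1$ are the
\emph{real roots}. We write $\gamma>0$ if $m>0$, or $m=0<n$, or
$m=n=0>\ell$. Let $c(\gamma)$ be the coefficient of $w^{mn/N}y^\ell$ in
\begin{equation}\label{phi}
 \varphi=\begin{cases}
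 \kappa\widetilde A+h\bigl(\Sigma(w^{1/N})-\Sigma(w)\bigr)A,
   &\gamma\text{ twisted},\\
 2\kappa\widetilde A+\bigl(2\kappa\Sigma(w)+2\kappa N\Sigma(w^N)-2\bigr)A,
   &\gamma\text{ untwisted}
 \end{cases}
\end{equation}
(the series $A$, $\widetilde A$, and $\Sigma$ are given in
\eqref{Theta}--\eqref{A}). With $\rho=(1,1,1)$, the product formula for
$\widetilde\Phi$ takes the form (see Appendix~\ref{app:mult})
\begin{equation}\label{F}
 F=\frac{-1}{\widetilde\Phi(p,q,-y)}
 =X^{-\rho}\prod_{\gamma>0}\bigl(1-(-1)^\ell X^\gamma\bigr)^{-(-1)^\ell c(\gamma)}
 =\sum_\lambda d(\lambda)X^\lambda .
\end{equation}
Expanding each factor in powers of $X^\gamma$ selects the chamber used
in~\cite{Sen}. Then $d(m,n,\ell)$ is the index $-B_6$ of dyons with magnetic
norm $2m$, electric norm $2n/N$, and scalar product~$\ell$. The attractor
point lies in the closure of this chamber exactly when
\eqref{chamber} below holds.

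\begin{Thm}\label{thm:main}
Let $N\in\{2,3,5,7\}$, and let $\lambda=(m,n,\ell)\in\oZ^3$ satisfy $m>0$,
$\Delta(\lambda)>0$, and
\begin{equation}\label{chamber}
 \ip\alpha\lambda\geq0\quad\text{for all real roots }\alpha>0 .
\end{equation}
Then $d(\lambda)>0$.
\end{Thm}

For $N=1$, Dabholkar, Murthy, and Zagier~\cite{DMZ} split the coefficient
of $p^m$ in $1/\widetilde\Phi$ into an Appell function and a mock Jacobi
form that counts the single-centered states. On this basis, positivity was
proved for $m=1,2$ by Bringmann and Murthy~\cite{BM} and for all $m$ by
Rossell\'o~\cite{Ros}. For $N>1$, the same splitting is
available~\cite{BSS}, small magnetic charges were studied in~\cite{CD},
and a generating function of the single-centered indices was recently
constructed in~\cite{Singh}. To our knowledge, the conjecture has remained
open for every $N>1$. Our proof does not use an asymptotic formula for
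$d(\lambda)$, and it leaves no range of charges to be checked separately.

Semikhatov, Taormina, and
Tipunin~\cite{STT} study the higher-level Appell functions
\[
 \mathcal K_L(q,x,z)=\sum_{t\in\oZ}\frac{q^{Lt^2/2}x^{Lt}}{1-xzq^t}.
\]
They treat $\mathcal K_L$ together with the theta functions of the same
level as one triangular system: under spectral flow and under a change of
the period, Appell functions reproduce themselves up to theta terms. We
prove a similar property with \emph{inequalities}. After multiplication by
the square of a theta function, the Appell functions that occur in $F$
reproduce themselves under products, symmetric powers, and division of the
period, and the extra theta terms have nonnegative coefficients. The
Appell terms do not contribute in the chamber~\eqref{chamber}.

The only factors in \eqref{F} with negative coefficients are the
$(1+X^\alpha)^{-2}$ for real roots~$\alpha$. The argument just described
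disposes of those with $m(\alpha)=0$. We remove the others from $F$ in a
way compatible with the Appell structure, and obtain a series $\Psi$ that
is positive in the chamber. We then prove that
$d(\lambda)\geq0.02\,\Psi(\lambda)$ on a fundamental domain for the
symmetries of the chamber.

\medskip
\noindent\textbf{Plan of the paper.}
The cone is constructed in Sec.~\ref{sec:cone}. In Sec.~\ref{sec:one}, we
place the exponents of \eqref{F} in it and derive lower bounds for~$\Psi$.
Monotonicity under reflections is proved in Sec.~\ref{sec:refl}, and
Theorem~\ref{thm:main} in Sec.~\ref{sec:proof}. Two estimates for modular
forms in one variable are deferred to Appendices~\ref{app:mult}
and~\ref{app:g}.

\medskip
\noindent\textbf{Notation.}
We set $Q=q^N$, $u=u(y)=y+2+y^{-1}$, and
\begin{gather}
 \Theta(w,y)=u\prod_{i\geq1}(1+w^iy)^2(1+w^iy^{-1})^2,\qquad
 \Sigma(w)=\sum_{i\geq1}\sigma(i)w^i,\label{Theta}\\
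 \Pi(w)=\prod_{i\geq1}(1-w^i)^{-4}=\sum_{i}\pp(i)w^i
 =1+4w+14w^2+40w^3+105w^4+\cdots,\\
 A(w,y)=\Pi(w)\Theta(w,y),\qquad
 \widetilde A(w,y)=\sum_{s\in\oZ}\frac{A(w,y)}{u(w^sy)},\label{A}
\end{gather}
where $\sigma(i)$ is the sum of the divisors of $i$. Without arguments,
$\Theta$ means $\Theta(Q,y)$. We also set
\[
 D=\Theta/y=\prod_{\alpha>0\text{ real},\ m(\alpha)=0}(1+X^\alpha)^2 ,
\]
and we expand $1/D$ and $1/\Theta$ in these $X^\alpha$. The coefficient of
$X^\lambda$ in a series $G$ is written $G(\lambda)$, and inequalities
between series are coefficientwise. Finally, with $x_+=\max(x,0)$,
\[
 g(B)=\sum_{i\geq0}(B-i)_+\,\pp(i)
\]
is a convex piecewise linear function, with $g(1)=1$, $g(2)=6$, and
$g(3)=25$.

\section{A Cone of Appell and Theta Terms}\label{sec:cone}

\subsection{Symmetric powers}
We call a series \emph{positive} if its coefficients are nonnegative
integers. We regard such a series $V$ as a graded vector superspace, in
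which $X^\gamma$ has the parity of~$\ell$, and set
$\Exp V=\sum_{k\geq0}\Sym^kV$. Thus, $\Exp X^\gamma$ equals
$(1-X^\gamma)^{-1}$ for even $\ell$ and $1+X^\gamma$ for odd~$\ell$.
Extending $\Exp$ multiplicatively to differences, we have
$F=X^{-\rho}\Exp\sum_{\gamma>0}c(\gamma)X^\gamma$.

For a finite-dimensional module $U$ over the symmetric group
$\mathfrak S_k$, $k\geq1$, we write
$U[V]=(U\otimes V^{\otimes k})^{\mathfrak S_k}$.

\begin{Lemma}\label{lem:cm}
If $V$ is $\Exp E$ times a positive series, with $E$ positive, then so is
$U[V]$. If $U$ embeds in $\nu$ copies of the regular module, then
$U[V]/\Exp E\leq\nu V^k/\Exp E$.
\end{Lemma}
\begin{proof}
The permutation module is $\oC^k=\oC\oplus\mathrm{St}$, and hence
\begin{equation}\label{cm}
 (\Exp E)^{\otimes k}=\Exp E\otimes\Exp(E\otimes\mathrm{St}),
\end{equation}
with $\mathfrak S_k$ acting trivially on the first factor. This gives the
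first statement. The second follows by applying the first to a complement
of~$U$.
\end{proof}
The lemma applies to positive multiples of $u$ and of $\Theta$, because
both are of the form $y\Exp E$.

\subsection{The cone}
The spectral flow $\cU_t$, $t\in\oZ$, is the substitution
$y\mapsto Q^ty$, $p\mapsto pQ^{t^2}y^{2t}$. It relabels the grading,
preserves parity, and fixes $p\Theta$. Let
\[
 e=\frac{A(Q,y)}{u}=\prod_{i\geq1}\Bigl(1+\frac{uQ^i}{(1-Q^i)^2}\Bigr)^2
 =\Exp\Bigl(2u\sum_{i\geq1}Q^i\Bigr).
\]
We let $\cC\subset p\,\oZ[y^{\pm1}][[p,q]]$ be the set of all locally
finite sums of
\[
 \text{\emph{theta terms} }\ X^\gamma\Theta\qquad\text{and}\qquad
 \text{\emph{Appell terms} }\ \cU_t(p^aq^be),\quad a\geq1,\ b\geq0 .
\]
The second name is explained by the identity
\[
 \frac1{pA(Q,y)}\sum_{t\in\oZ}\cU_t(p^{m+1}e)
 =p^m\sum_{t\in\oZ}\frac{Q^{mt^2}y^{2mt}}{u(Q^ty)}
 =p^m\,\partial_z\mathcal K_{2m}(Q,y,z)\big|_{z=-1}.
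\]

\begin{Lemma}\label{lem:cone}
The cone $\cC$ is closed under products, and $\Exp C-1-C\in\cC$ for
$C\in\cC$. If $G\in1+\cC$ or $G\in\cC$, then the coefficient of
$p^mq^ny^\ell$ in $G/(pq\Theta)$ is nonnegative whenever $0\leq\ell\leq2m$.
\end{Lemma}
\begin{proof}
An Appell term is a monomial times $A(Q,y)/u(Q^ty)$. Up to monomials, the
$u(Q^ty)$ are distinct factors of the product~$\Theta$. Hence Appell terms
are positive, and a product of two of them with different $t$ is a sum of
theta terms. So is any product involving a theta term. For two Appell
terms with the same $t$, we may apply $\cU_{-t}$ and take $t=0$. Then
$e-1$ is a positive multiple of $u$, so $e^2-e$ is a positive multiple
of~$\Theta$.

For the statement on $\Exp$, it now suffices to consider $\Sym^k$ of a
single term. For a theta term, we use Lemma~\ref{lem:cm}. For an Appell
term, Eq.~\eqref{cm} with $E=2u\sum Q^i$ shows that $\Sym^k(e)/e-1$ is a
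sum of series $U[E]$. These are positive multiples of $u$, so
$\Sym^k(e)-e$ is a positive multiple of~$\Theta$.

After division by $pq\Theta$, the theta terms give a positive series, and
$1$ contributes only to $m=-1$. An Appell term gives a series in $q$ times
$p^my^{2mt}/u(Q^ty)$. Its expansion has $\ell>2mt$ if $t\geq1$ and
$\ell<2mt$ if $t\leq0$, so it does not contribute to $0\leq\ell\leq2m$.
\end{proof}

\section{The Exponents of the Product}\label{sec:one}

\subsection{Division of the period}
Let $Z=\sum_{m(\gamma)>0}c(\gamma)X^\gamma$. For a series $G$ in $w^{1/N}$
and $y$ that has a twisted and an untwisted version, we set
\[
 [G]_j=\sum_{n,\ell}\bigl(\text{coefficient of $w^{jn/N}y^\ell$ in $G$}\bigr)
 \,p^jq^ny^\ell,
\]
using for each term the version that corresponds to $(j,n,\ell)$. Then
$Z=\sum_{j\geq1}[\varphi]_j$. The operation $[\,\cdot\,]_j$ commutes with
multiplication by series in $y$ and $Q=w^j$.

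We use the standard description of theta products by Maya diagrams. A
\emph{full diagram} is a subset $S\subset\oZ$, and a \emph{reduced diagram}
is a subset $S\subset\oZ\setminus j\oZ$, that differs from the set of
negative positions in finitely many places. Its weight $\wt S$ is the
product of $w^iy$ over the occupied positions $i\geq0$ and of
$w^{-i}y^{-1}$ over the vacant positions $i<0$. The exponents of $w$ and
$y$ are its \emph{level} and \emph{charge}. The sum of $\wt S\wt S'$ over
all pairs is $y\Theta(w,y)$ for full diagrams and
$\Theta(w,y)/\Theta(w^j,y)$ for reduced ones. Division by $u(w^sy)$ selects
the pairs with $s\in S\setminus S'$.

A \emph{vacuum} is a diagram with no vacant position below an occupied
one. For $j\geq2$, let $\varpi\colon\oZ\to\oZ\setminus j\oZ$ be the
increasing bijection with $\varpi(1)=1$. It satisfies
\begin{equation}\label{varpi}
 \varpi(1-x)=-\varpi(x),\qquad\varpi(x+j-1)=\varpi(x)+j .
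\end{equation}
The reduced vacuum of charge $c$ is $\{\varpi(x):x\leq c\}$. Let $M_j(c)$
be twice its level. Then $M_j(c)\geq|c|(|c|+1)$, with equality for
$|c|\leq j-1$. We let $\cB$ be the set of vectors
\begin{equation}\label{beta}
 \beta(j,c)=\bigl(j,\;NM_j(c)/j,\;2c+1\bigr),\qquad
 j\in N\oZ_{>0},\quad c\in\oZ,\quad j\mid M_j(c),
\end{equation}
and set
\[
 Y=2D\sum_{\beta\in\cB}X^\beta,\qquad
 Y^{\re}=2\sum_{\alpha\text{ real},\ m(\alpha)>0}X^\alpha .
\]

We next write \eqref{phi} as
$\varphi=2\kappa'\widetilde A+(f-\varepsilon)\Theta(w,y)$, which defines a
series $f(w)$. In the twisted case, $\kappa'=\kappa/2$ and
$\varepsilon=0$. In the untwisted case, $\kappa'=\kappa$, and
$\varepsilon=2$ for $N\leq5$ and $\varepsilon=2+2w$ for $N=7$. The
coefficient of $w^B$ in $f$ is at least
\begin{equation}\label{f0}
 f_0(B)=\begin{cases}
 hN\,g(B)&\text{(twisted)},\\
 (\kappa B/2-2)_+\,\pp(B)+2\kappa N\,\pp(B-N)&\text{(untwisted)}.
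 \end{cases}
\end{equation}
This follows from $\Sigma(q)-\Sigma(q^N)\geq\sum_iiq^i$ and
$4\Sigma\Pi=\sum_ii\,\pp(i)w^i$. In the untwisted case, $B$ is an integer,
and we interpolate linearly. The sequence $\pp$ is increasing and convex
because $(1-w)^2\Pi\geq0$. Hence $f_0$ is nonnegative, nondecreasing, and
convex on the real line.

Separating the terms with $j\mid s$ in $\widetilde A$, and symmetrizing
the others in $S$ and $S'$, we obtain
\begin{equation}\label{split}
 Z+Y=Z^{\app}+\Theta H,
\end{equation}
where
\begin{align*}
 Z^{\app}&=\sum_{j\geq1}\Bigl[2\kappa'\sum_{s\in j\oZ}
   \frac{A(w,y)}{u(w^sy)}\Bigr]_j,\\
 H&=\frac2y\sum_{\beta\in\cB}X^\beta+\sum_{j\geq1}
 \Bigl[\sum_{S,S'\text{ reduced}}\wt S\wt S'\,
 \bigl(\kappa'|S\triangle S'|\,\Pi+f-\varepsilon\bigr)\Bigr]_j .
\end{align*}

\begin{Lemma}\label{lem:split}
We have $Z^{\app}\in\cC$ and $0\leq Y-Y^{\re}\leq Z^{\app}$. The series $H$
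is positive. More precisely,
\begin{equation}\label{H}
 H\geq\sum_{j\geq1}\Bigl[\sum_{S,S'}\wt S\wt S'\,f
 +\sideset{}{'}\sum_{S,S'}\wt S\wt S'\,
 \bigl(\kappa'|S\triangle S'|\,\Pi-\varepsilon\bigr)\Bigr]_j,
\end{equation}
where the diagrams are reduced and the primed sum is over pairs of unequal
charges.
\end{Lemma}
\begin{proof}
We have
$A(w,y)/u=e\prod_{j\nmid i}\bigl(1+uw^i/(1-w^i)^2\bigr)^2$, which is $e$
plus a positive multiple of~$\Theta$. Therefore, the term $s=0$ of
$Z^{\app}$ is in $\cC$. The term $s=jt$ is its image under~$\cU_t$.

For \eqref{H}, only the untwisted case needs proof. If $S\neq S'$, then
$\kappa|S\triangle S'|\Pi\geq\varepsilon$. It remains to cancel
$-\varepsilon$ for the pairs $(S,S)$, using only pairs of equal charges.
If $S$ is not a vacuum, we move one of its elements down by some $i\geq1$,
obtaining $S^-$. The pair $(S,S^-)$ determines $S$, and
$2\kappa\Pi-\varepsilon\geq w^i\varepsilon$. If $S$ is the vacuum of charge
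$c$, the term $-2$ is canceled by $2X^{\beta(j,c)}/y$. The term $-2w$,
present for $N=7$, survives in $[\,\cdot\,]_j$ only if $j\mid M_j(c)+1$.
Then $j-1\nmid c$, since otherwise $j\mid M_j(c)$, and so
$\varpi(c+1)=\varpi(c)+1$. Moving the top element of $S$ up by one gives a
pair $(S,S^+)$ whose constant term $2\kappa-2$ cancels it.

The part of $Y$ with $m=j$ is twice the untwisted part of the sum of
$p^jy^{-1}\wt S\wt S'$ over pairs of full diagrams that restrict to the
same reduced vacuum. The pairs $(S,S)$ with $S$ a full vacuum give
exactly~$Y^{\re}$. In $Z^{\app}$, each pair of full diagrams occurs with
the factor $\kappa|(S\triangle S')\cap j\oZ|\,\Pi$. The constant term of
this factor covers the pairs $S\neq S'$ in~$Y$. If $S=S'$ is not a full
vacuum, we again move an element down by some $i\geq1$. At least one of the
two positions involved is in $j\oZ$, so the term $w^i$ for $(S,S^-)$
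covers $(S,S)$.
\end{proof}

In particular, $Z+Y\in\cC$ and $Z+Y^{\re}\geq\Theta H\geq0$. The nonzero
exponents with $m=0$ are $-2$ at the real roots and $\kappa$ or $2\kappa-4$
at $(0,n,0)$. Thus, $c(\gamma)$ is negative only at the real roots, where
it equals~$-2$. We set $\mu(\gamma)=c(\gamma)_+$ and
\begin{equation}\label{P}
 \cP=X^{-\rho}\Exp\sum_{\gamma>0}\mu(\gamma)X^\gamma,\qquad
 R=\Exp(-Y^{\re}),\qquad\Psi=F\Exp Y .
\end{equation}
With the positive series $K(q)=\Exp\sum_{n>0}c(0,n,0)q^n$, we then have
\begin{equation}\label{PPsi}
 F=\frac{\cP R}{D},\qquad\cP=X^{-\rho}K\Exp(Z+Y^{\re}),\qquad
 \Psi=\frac{K\Exp(Z+Y)}{pq\,\Theta}.
\end{equation}

\subsection{Powers of $\Theta$ contained in $H$}
\begin{Lemma}\label{lem:embed}
Let $\gamma=(m,n,\ell)$ with $1\leq\ell\leq m$, let $k\geq1$, and let
$B_k=k^2mn/N-\lfloor k^2\ell^2/4\rfloor$, so that
$B_k\geq k^2\Delta(\gamma)/4$. The first sum in \eqref{H} is at least
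$f_0(B_k)(X^\gamma D)^k/\Theta$, where $f_0$ has the type of~$k\gamma$.
\end{Lemma}
\begin{proof}
Let $j=km$, and write $k\ell-1=c_1+c_2$ with $c_1-c_2\in\{0,1\}$. The two
reduced vacua of charges $c_1$ and $c_2$ have total level
$\lfloor k^2\ell^2/4\rfloor$. This settles $k=1$ (for $j=1$, the diagrams
are empty).

Let $k\geq2$. We have $D=\bigl(\sum_TQ^{\nu(T)}y^{\chi(T)}\bigr)^2$, where
$T\subset\oZ$ differs from $\oZ_{\leq0}$ in finitely many places, an
occupied $t>0$ has weight $Q^ty$, and a vacant $t\leq0$ has weight
$Q^{-t}y^{-1}$. Therefore, $(X^\gamma D)^k/\Theta=X^{k\gamma}y^{-1}D^{k-1}$
counts families $(T_{a,i})$ with $a=1,2$ and $1\leq i\leq k-1$. We fix the
totals $\nu=\sum\nu(T_{a,i})$ and $\chi=\sum\chi(T_{a,i})$. The
corresponding monomial is read off from $w^{k^2mn/N+j\nu}y^{k\ell-1+\chi}$.

We map the families injectively to pairs of reduced diagrams by
\[
 S_a=\bigl\{\varpi\bigl(c_a+i+(k-1)(t-1)\bigr):
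 1\leq i\leq k-1,\ t\in T_{a,i}\bigr\}.
\]
The total charge of the pair is $k\ell-1+\chi$. Let
\[
 \xi^+_{a,i}=\varpi(c_a+i-j+1)\;\leq\;\xi^-_{a,i}=\varpi(c_a+i-k+1).
\]
By \eqref{varpi} and $k\leq j$, the position assigned to $t$ is at most
$jt+\xi^+_{a,i}$ for $t\geq1$ and at least $jt+\xi^-_{a,i}$ for $t\leq0$.
The symmetry in \eqref{varpi} gives $\sum\xi^-_{a,i}\geq0$ because
$c_1+c_2\geq k-1$. It also gives $\sum\xi^+_{a,i}\leq0$ because
$c_1+c_2\leq2j-k-1$. We can hence choose real numbers
$\xi_{a,i}\in[\xi^+_{a,i},\xi^-_{a,i}]$ with sum zero. The total level of
$(S_1,S_2)$ is then at most
\[
 \lfloor k^2\ell^2/4\rfloor+j\nu+\sum_{a,i}\xi_{a,i}\,\chi(T_{a,i}).
\]
The finite set of families with given $\nu$ and $\chi$ is invariant under
permutations of the $T_{a,i}$, so the last sum has mean zero. The power of
$w$ that remains to be supplied by $f$ thus has mean at least~$B_k$.
Jensen's inequality for $f_0$ completes the proof.
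\end{proof}

\subsection{Lower bounds for $\Psi$}
Let $\nu_k(b)$ be the number of necklaces of length $k$ in $b$ colors. We
have $\nu_1(b)=b$, $\nu_2(b)=b(b+1)/2$, and
$\nu_k(b)\leq\min(b^k,\,b^k/k+b^{k/2})$. We call a positive integer $b$
\emph{admissible for $\gamma$} if
\begin{equation}\label{adm}
 H\geq\nu_k(b)\,(X^\gamma D)^k/\Theta\quad\text{for all }k\geq1 .
\end{equation}

\begin{Lemma}\label{lem:renew}
If $b$ is admissible for $\gamma$, then $bX^\gamma D\,\cP\leq\cP$, and
$b\,\cP(\lambda-\gamma)\leq\Psi(\lambda)$ for all $\lambda=(m,n,\ell)$ with
$0\leq\ell\leq2m$.
\end{Lemma}
\begin{proof}
Let $V=X^\gamma D$, and let $L=\sum_kL_k$ be the free Lie superalgebra
on~$bV$. The Poincar\'e--Birkhoff--Witt theorem gives $\Exp L=(1-bV)^{-1}$.
We have $L_k=U[V]$ with $U=\mathrm{Lie}(k)\otimes(\oC^b)^{\otimes k}$. By
Klyachko's theorem, $\mathrm{Lie}(k)$ is induced from a character of the
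cyclic subgroup of order~$k$ \cite[Ch.~8]{Reu}. Over that subgroup,
$(\oC^b)^{\otimes k}$ embeds in $\nu_k(b)$ copies of the regular module.
Hence $U$ embeds in $\nu_k(b)$ copies of the regular $\mathfrak S_k$-module.

The $L_k$ have different degrees in $p$, so Lemma~\ref{lem:cm} and
\eqref{adm} give $0\leq L/\Theta\leq H$. Lemma~\ref{lem:split} now yields
\[
 Z+Y^{\re}-L\geq0,\qquad Z+Y-L\in\cC .
\]
We apply $\Exp$. The first relation gives $(1-bV)\cP\geq0$. By
Lemma~\ref{lem:cone}, the second shows that $(1-bV)\Psi$ has a nonnegative
coefficient at~$\lambda$. Finally, $D\Psi=\cP\Exp(Y-Y^{\re})\geq\cP$.
\end{proof}

\section{Reflections and Monotonicity}\label{sec:refl}
We use the vectors
\[
 r_0=(0,0,-1),\qquad r_1=(0,N,2),\qquad r_2=(1,-1,0),
\]
together with $r_3=(2,2,2)$ for $N=5$ and $r_3=(2,3,2)$ for $N=7$. They
satisfy $\ip{r_i}{r_j}\geq0$ for $i\neq j$. The reflection $s_i$ in $r_i$
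adds an integer multiple of $r_i$ to each lattice vector. It preserves the
parity of $\ell$ and the type, and hence preserves $c(\gamma)$ (see
Appendix~\ref{app:mult}). For the description of the walls by roots and
reflections, cf.~\cite{CDa}.

\begin{Lemma}\label{lem:uni}
For $i\geq1$, the series $\cP$ and $F$ and the set of positive real roots
are invariant under~$s_i$, and the coefficients of $\cP$ along each string
$\lambda+\oZ r_i$ are nondecreasing toward the mirror of~$s_i$. Along
$\lambda+\oZ r_0$, they are nondecreasing toward $\ell=-1$.
\end{Lemma}
\begin{proof}
We call $\gamma\neq0$ a root if $c(\gamma)\neq0$. The reflections $s_1$ and
$s_2$ fix $\rho$ and permute the positive roots. The reflection $s_3$ fixes
$v=(5,5,4)$ for $N=5$ and $v=(7,7,5)$ for $N=7$. For these $N$, the roots
with $\Delta<0$ are the real roots and twisted roots with $\Delta=4/N-1$ and
$c=h$; the latter have odd $m$. The identity
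\[
 2Nm\ip\gamma v=m^2\Delta(v)+N^2\Delta(\gamma)+\bigl(m\,\ell(v)-N\ell\bigr)^2
\]
and a direct check for $m=0$ show that $\ip\gamma v>0$ for all positive
roots except~$\rho$. We have $\ip\rho v=0$ for $N=5$ and $\ip\rho v<0$ for
$N=7$. Hence
\[
 \cP=G\Exp\sum_{\ip\gamma v>0}\mu(\gamma)X^\gamma,\qquad
 G=\begin{cases}X^{-r_3/2}+2+X^{r_3/2},&N=5,\\1,&N=7.\end{cases}
\]
This proves all the statements on invariance.

Suppose that $\mu$ is nondecreasing toward the mirror on each
$r_i$-string of roots. For $i\geq1$, the series under $\Exp$ is then the
character of a sum of finite-dimensional $\mathfrak{sl}(2)$-modules with
root~$r_i$, and so is $\cP$. For $i=0$, parity alternates along the strings,
and we use $\mathfrak{osp}(1|2)$ instead. Its finite-dimensional modules
are completely reducible, with irreducible characters
$y^{-a}+y^{1-a}+\dots+y^a$~\cite{Kac}. The factor $X^{-\rho}$ moves the
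center to $\ell=-1$. In both cases, the monotonicity of $\cP$ follows.

Since $\Delta$ increases toward the mirror, Lemma~\ref{lem:mono} gives the
supposition, except for $N=7$ and $i=2,3$. For $N=7$, we have
$r_3=s_2s_3r_2$, so it suffices to consider~$r_2$. A step that increases
$\Delta$ by $4/7$ ends at a point $\gamma=(m,m,\ell)$, where
$7\Delta(\gamma)$ is a square modulo~$7$. This excludes the values $13/7$
and $20/7$ in Lemma~\ref{lem:mono}. There remain the strings with
$\Delta(\gamma)=4/7$, on which $\mu$ takes the values $3,2,3$. Each
contributes an extra factor $1-X^\gamma$, which we absorb as follows.

If $m$ is odd, then $\gamma=\delta+\delta'$, where
$\delta=\frac12(m-1,m+1,\ell)$ and $\delta'=\delta+r_2$ form a string with
multiplicities $3,3$. We use two of these three doublets:
\[
 \frac{1-X^\gamma}{(1-X^\delta)^2(1-X^{\delta'})^2}
 =\sum_{a,a'\geq0}(a+a'+1)X^{a\delta+a'\delta'}
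\]
is an $\mathfrak{sl}(2)$-character.

If $m$ is even, then $\gamma=2\delta$ with $\Delta(\delta)=1/7$ and
$\ell(\delta)$ odd. By the table in Appendix~\ref{app:mult}, the trivial
module occurs at $\delta$, $3\delta$, $4\delta$, and $6\delta$ with
multiplicities $2$, $3$, $6$, and~$20$. With $z=X^\delta$, the series
\[
 (1-z^2)\,\frac{(1+z)^2(1+z^3)^2}{(1-z^4)(1-z^6)^3}
 =\frac1{1-z^{12}}\Bigl(1+\frac{2z+2z^5}{(1-z^3)^2}\Bigr)
\]
is positive. Different $\gamma$ use different strings.
\end{proof}

We call $\gamma$ \emph{dominant} if $\ip{r_i}\gamma\geq0$ for all~$i$; this
implies $0\leq\ell\leq m\leq n$. Let $\cF$ be the set of dominant vectors
with $\ell\geq1$. We write $\beta\succeq\gamma$ if
$\beta-\gamma\in\sum_i\oZ_{\geq0}r_i$.

Any vector with $m>0$ and $\Delta>0$ is made dominant by repeatedly
applying an $s_i$ for which $\ip{r_i}{\cdot}<0$. The process stops because
$m$ and $n$ stay positive, $s_2$ and $s_3$ decrease $m$, and $s_1$ decreases
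$n$ at fixed~$m$. This has two consequences.
\begin{itemize}
\item[(a)] It suffices to prove Theorem~\ref{thm:main} for dominant
$\lambda$. Indeed, \eqref{chamber} is preserved by the $s_i$ with $i\geq1$,
and it ensures that $s_0$ is never needed.
\item[(b)] If $\beta$ has $m>0$, $\Delta>0$, and odd $\ell$, then
$\beta\succeq\gamma$ for some $\gamma\in\cF$ with
$\Delta(\gamma)=\Delta(\beta)$.
\end{itemize}

\begin{Lemma}\label{lem:move}
Let $\beta\succeq\gamma_0\in\cF$. There is $\gamma\in\cF$ such that
$\Delta(\gamma)\geq\Delta(\gamma_0)$ and
$\cP(\lambda-\beta)\leq\cP(\lambda-\gamma)$ for all dominant~$\lambda$.
\end{Lemma}
\begin{proof}
We write $\beta=\gamma_0+\sum k_ir_i$ and use induction on $\sum k_i$. If
$\beta\in\cF$, we take $\gamma=\beta$, because
$\Delta(\beta)-\Delta(\gamma_0)=\sum k_i\ip{r_i}{\beta+\gamma_0}\geq0$.
Otherwise, $\ip{r_i}\beta<0$ for some $i\geq1$, or $\ell(\beta)\leq0$ and
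we take $i=0$. In both cases, $\ip{r_i}{\beta-\gamma_0}<0$, which forces
$k_i>0$. Lemma~\ref{lem:uni} gives
$\cP(\lambda-\beta)\leq\cP(\lambda-\beta+r_i)$, so we can replace $\beta$
with $\beta-r_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Admissible numbers}
Since $B\,\pp(B)\geq4g(B)$, Eq.~\eqref{f0} and Lemma~\ref{lem:g} give, for
$B\geq1$,
\begin{equation}\label{fgrow}
 f_0(B)\geq\frac{C}{84}\,81^{\sqrt B},\qquad
 C=\begin{cases}hN>2\kappa&\text{(twisted)},\\
 2\kappa-8/B&\text{(untwisted, $B\in\oZ$)}.\end{cases}
\end{equation}

\begin{Lemma}\label{lem:b}
The number $b$ is admissible for every $\gamma\in\cF$ with
$\Delta(\gamma)\geq\Delta_0$ in the cases
\[
\begin{array}{c|cc|ccc|c|c}
N&2&2&3&3&3&5&7\\\hline
\Delta_0&1&7&5/3&3&11&19/5&41/7\\
b&9&116&11&18&116&18&18
\end{array}
\]
and also for any $N$, $\Delta_0>12$, and
$b=b_*(\Delta_0):=\bigl\lfloor\frac{\kappa-1}{42}\,9^{\sqrt{\Delta_0}}\bigr\rfloor$.
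\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:embed}, condition \eqref{adm} holds for a given $k$ if
$f_0(B_k)\geq\nu_k(b)$. For $\Delta_0>12$, we have $C\geq2\kappa-2$ in
\eqref{fgrow}, and so $f_0(B_k)\geq b^k$. We turn to the table.

\emph{The case $k=1$.} Here $4B_1$ is $\Delta$ for even $\ell$ and
$\Delta+1$ for odd~$\ell$. In the seven columns, this gives
$B_1\geq\frac12,2,\frac23,1,3,1,\frac{11}7$. Formula \eqref{f0} yields
$f_0(B_1)\geq b$ except in the following cases, where $b\leq18$:
$\gamma$ is untwisted with $B_1=1$ and $N\leq5$; or $\gamma$ is untwisted
with $B_1=2$ and $N=7$; or $\gamma$ is twisted with $\Delta=4$ and $N=5$.

In these cases, we also use the primed sum in \eqref{H}. If $\ell=2c$, the
two ordered pairs of vacua of charges $c$ and $c-1$ add
$2\kappa'\pp(B_1)$. This is at least $32$ in the untwisted cases. It is $16$
in the twisted case, where $f_0(1)=10$. If $\ell=2c+1$, then $\gamma$ is
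untwisted and $N\neq5$, and $\ell\geq3$ because $B_1<N$. The two ordered
pairs of vacua of charges $c+1$ and $c-1$ then add
$2(2\kappa\,\pp(B_1-1)-2)\geq20$.

\emph{The case $k\geq2$, $\Delta\geq3$.} We have
$\nu_k(b)\leq\frac12(b+1)b^{k-1}$ and $b\leq9^{\sqrt\Delta}$. By
\eqref{fgrow}, it suffices that
$42\,b(b+1)\leq(2\kappa-8/\Delta)\,81^{\sqrt\Delta}$. This holds in every
column, because $81^{\sqrt3}>2000$, $81^{\sqrt{19/5}}>5000$, and
$81^{\sqrt7}>10^5$.

\emph{The case $k\geq2$, $\Delta<3$.} Only two vectors remain. The first is
$\gamma=(1,2,1)$ for $N=3$. Here $f_0(B_2)=18g(5/3)=78>\nu_2(11)$. For
$k\geq3$, we have $B_k\geq4$ and
$f_0(B_k)\geq\frac{10}{84}17^k>0.37\cdot11^k>\nu_k(11)$.

The second is $\gamma=\rho$ for $N=2$. For odd $k\geq3$, we have
$f_0(B_k)\geq\frac{32}{84}9^k>\nu_k(9)$. For even $k\geq6$, we have
$f_0(B_k)\geq\frac{15}{84}9^k>\nu_k(9)$. Also,
$f_0(B_4)=1918>1665=\nu_4(9)$.

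For $k=2$, we need the mean weight $\nu_2(9)=45$, and we return to the
proof of Lemma~\ref{lem:embed}. Let $\chi(T_1)-\chi(T_2)=a$. The image of
$(T_1,T_2)$ has level $1+2\nu+a$, its charges differ by $a+1$, and the
remaining power of $w$ is $1-a$. If $a\neq0$, the images of $(T_1,T_2)$ and
$(T_2,T_1)$ together contribute at least $f_0(2)=116$. If $a=0$, the image
contributes $8+32$ to the two sums in \eqref{H}. So does the transposed
pair of diagrams, which is not an image for the same~$\nu$. The mean weight
is therefore at least~$58$.
\end{proof}

\subsection{Summation over the walls}
\begin{Lemma}\label{lem:sum}
For each $\beta\in\cB$, there are $\gamma_\beta\in\cF$ with
$\beta\succeq\gamma_\beta$ and a number $b_\beta$, admissible for every
$\gamma\in\cF$ with $\Delta(\gamma)\geq\Delta(\gamma_\beta)$, such that
\[
 \prod_{\beta\in\cB}(1-b_\beta^{-1})^{-2}\leq1.81,\qquad
 \prod_{\beta\in\cB}(1-b_\beta^{-2})^{-2}\leq1.06 .
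\]
\end{Lemma}
\begin{proof}
We give two ways of choosing $\gamma_\beta$ for $\beta=\beta(j,c)$. In both,
we subtract some $r_i$ and then apply (b).

Let $z=\max(1-2c,\,2c+1-j)$, and suppose that $z\geq3$. If $z=1-2c$, we
subtract $r_0$ until $\ell=1$. If $z=2c+1-j$, we subtract $r_1$ until
$|\ell-j|\leq1$; this preserves $\Delta+(\ell-j)^2$. Using
$M_j(c)\geq|c|(|c|+1)$, we obtain
\begin{equation}\label{z}
 \Delta(\gamma_\beta)\geq z^2-2 .
\end{equation}

For the second choice, we note that
\[
 \beta(j,-c)=\beta(j,c)+4c\,r_0,\qquad
 \beta(j,j-1-c)=\beta(j,c)+(j-1-2c)\,r_1 .
\]
The maps $c\mapsto-c$ and $c\mapsto j-1-c$ split $\cB$ into orbits. Each
orbit has a least element for $\succeq$, namely the real root
$\alpha=\beta(j,c_0)$ with $0\leq c_0\leq\frac{j-1}2$ and
$j\mid c_0(c_0+1)$. For a given $j$, there are $2^{\omega(j)-1}\leq j/N$
orbits, where $\omega(j)$ is the number of primes dividing~$j$.

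Let $t$ be the maximum of the integer $-\frac12\ip r\alpha$ over the
vectors $r$ listed below, all of which have $\Delta(r)=-4/N$:
\[
\begin{array}{c|l|c|c|l}
N&r&\psi&t_0&(j,c_0)\text{ with }t<t_0\\\hline
2&r_2&0.5&3&(2,0),\ (4,0),\ (6,2)\\
3&r_2,\ r_1+2r_2&0.46&3&(3,0),\ (6,0),\ (6,2)\\
5&r_2,\ r_3&0.32&2&(5,0),\ (10,4),\ (15,5)\\
7&r_2,\ r_2+r_3,\ r_3&0.29&2&(7,0),\ (14,6),\ (21,6)
\end{array}
\]
For $r=(m,n,\ell)$ and $x=(2c_0+1)/(2j)\in(0,\frac12]$, we have
\[
 -\tfrac12\ip r\alpha>\tfrac jN\,(N\ell x-Nmx^2-n).
\]
On $[0,\frac12]$, the largest of these quadratics is at least~$\psi$. To
see this, we pass from one listed $r$ to the next at $x=0.42$ for $N=3$, at
$x=0.367$ for $N=5$, and at $x=0.31$ and $x=0.378$ for $N=7$. Thus
$t>\psi j/N$. This bounds $j$ for a given $t$, and inspecting those $j$
gives the last column.

The vector $\alpha-\lfloor Nt/2\rfloor r$ lies between $\alpha$ and its
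reflection in $r$. That reflection is a positive real root by
Lemma~\ref{lem:uni}, so (b) applies. For the entire orbit, we obtain
\begin{equation}\label{t}
 \Delta(\gamma_\beta)\geq\begin{cases}Nt^2-1,&Nt\text{ even},\\
 Nt^2-1-1/N,&Nt\text{ odd}.\end{cases}
\end{equation}

We now assign $b_\beta$ to the following pairs $(j,c)$:
\[
\begin{array}{c|l}
N=2&9\colon\ (2,0),(2,1);\qquad116\colon\ (2,-1),(4,0),(4,3),(6,2),(6,3)\\
N=3&11\colon\ (3,0);\qquad18\colon\ (3,2),(6,2),(6,3);\qquad116\colon\ (6,0)\\
N=5&18\colon\ (5,0),(10,4),(10,5),(15,5)\\
N=7&18\colon\ (7,0),(14,6),(14,7),(21,6)
\end{array}
\]
These values are allowed by Lemma~\ref{lem:b} and \eqref{t}, with two
additions. For $(2,-1)$, we use \eqref{z}. For $N=3$, the vectors
$(3,6,5)$, $(6,3,5)$, and $(6,6,7)$ are all $\succeq(3,3,3)$.

For the remaining $\beta$, we use $b_*$ and bound $\sum1/(b_\beta-1)$ in
four groups.
\begin{enumerate}
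\item[I.] The pairs with $z\geq\max(j,5)$. There are at most $2z/N$ of them
for each $z\geq5$, and we use \eqref{z}. For $j\geq5$, this group contains
the whole orbit except possibly $c_0$, $-c_0$, and $j-1-c_0$.
\item[II.] The other pairs in orbits with $t<t_0$. For $N=2$, these are
$\beta(2,2)=(2,8,5)\succeq(2,4,1)$, which gives $\Delta=15$, and one pair
with $z=5$. For $N=3$, there are two pairs with $z=5$. For $N=5$, there are
four, with $z=4,4,9,11$. For $N=7$, there are four, with $z\geq6$.
\item[III.] The other pairs with $t=t_0$. Since $j/N<t_0/\psi$, they lie in
at most $4,7,9,10$ orbits for $N=2,3,5,7$, with at most three in each. By
\eqref{t}, we can take $b_\beta=1433$, $8130$, $1031$, $4326$.
\item[IV.] The other pairs with $t>t_0$. There are at most $2(t/\psi)^2$ for
each $t$, and we use \eqref{t}.
\end{enumerate}
The resulting upper bounds are
\[
\begin{array}{c|cccc|c}
N&\text{I}&\text{II}&\text{III}&\text{IV}&\text{total}\\\hline
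2&0.0010&0.0014&0.0084&0.0041&0.015\\
3&0.0010&0.0005&0.0026&0.0004&0.005\\
5&0.0010&0.0076&0.0263&0.0013&0.037\\
7&0.0010&0.0003&0.0070&0.0002&0.009
\end{array}
\]
Since $(1-1/b)^{-2}\leq\exp\frac2{b-1}$, the first product in the lemma is
at most
\[
 \bigl(\tfrac98\bigr)^4\bigl(\tfrac{116}{115}\bigr)^{10}\exp0.03,\qquad
 \bigl(\tfrac{11}{10}\bigr)^2\bigl(\tfrac{18}{17}\bigr)^6
 \bigl(\tfrac{116}{115}\bigr)^2\exp0.01,\qquad
 \bigl(\tfrac{18}{17}\bigr)^8\exp0.074
\]
for $N=2$, $N=3$, and $N=5,7$, respectively. Each of these is less than
$1.81$. In all cases $\sum1/(b_\beta^2-1)<0.026$, which bounds the second
product.
\end{proof}

\subsection{Completion of the proof}
By (a), we take $\lambda=(m,n,\ell)$ dominant with $\Delta(\lambda)>0$.
Equations \eqref{P} and \eqref{PPsi} give
\begin{equation}\label{main}
 F=\Psi-\frac{\Exp Y-1}{D}\,R\,\cP .
\end{equation}
Let $V_\beta=X^\beta D$ and
$\mathcal E_\pm=\prod_{\beta\in\cB}(1\mp V_\beta)^{-2}$. By
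Lemma~\ref{lem:cm},
\[
 0\leq(\Exp Y-1)/D\leq(\mathcal E_+-1)/D .
\]
The positive terms of $R=\prod(1+X^\alpha)^{-2}$ are those of even degree
in the $X^\alpha$. Each $X^\alpha$ is a term of some $V_\beta$, because
$Y^{\re}\leq Y$. Hence $R\leq\frac12(\mathcal E_++\mathcal E_-)$.

We expand $\frac12(\mathcal E_+-1)(\mathcal E_++\mathcal E_-)$ in the
$V_\beta$. The coefficients are nonnegative, and each monomial
$V_{\beta_1}\cdots V_{\beta_k}$ has $k\geq1$. The first part of
Lemma~\ref{lem:renew}, applied $k-1$ times, gives
\[
 \frac{V_{\beta_1}\cdots V_{\beta_k}}D\,\cP\leq
 \frac{X^{\beta}\,\cP}{b_{\beta_2}\cdots b_{\beta_k}},\qquad
 \beta=\beta_1+\sum_{i\geq2}(\beta_i-\gamma_{\beta_i})\succeq\gamma_{\beta_1}.
\]
By Lemma~\ref{lem:move} and the second part of Lemma~\ref{lem:renew}, we
have $\cP(\lambda-\beta)\leq\Psi(\lambda)/b_{\beta_1}$. We can therefore
replace each $V_\beta$ with the number $1/b_\beta$. With
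$E_\pm=\prod(1\mp b_\beta^{-1})^{-2}$, Eq.~\eqref{main} becomes
\[
 d(\lambda)\geq\Bigl(1-\tfrac12(E_+-1)(E_++E_-)\Bigr)\Psi(\lambda).
\]
Lemma~\ref{lem:sum} states that $E_+\leq1.81$ and $E_+E_-\leq1.06$. Thus
\[
 d(\lambda)\geq\Bigl(1-\tfrac{0.81}2\bigl(1.81+\tfrac{1.06}{1.81}\bigr)\Bigr)
 \Psi(\lambda)\geq0.02\,\Psi(\lambda).
\]

It remains to show that $\Psi(\lambda)>0$. The series $H$ contains $h\,pq$,
so $Z'=Z+Y-pq\Theta$ is in~$\cC$. By Lemma~\ref{lem:cone}, so is
$\Exp(Z+Y)-1-pq\Theta Z'$. Hence $\Psi(\lambda)\geq(KZ')(\lambda)$. For
$m\geq2$, this is at least $\mu(\lambda)$, which is positive by
Lemma~\ref{lem:mono}. For $m=1$, we have $\ell\leq1$. All powers of $q$
occur in $K$, and $Z'$ contains $p$ and $pq^2y$. This covers every such
$\lambda$ except~$\rho$. The latter has $\Delta>0$ only for $N\leq3$, and
then $h>1$, so $Z'$ contains $pqy$ as well. This proves
Theorem~\ref{thm:main}.\qed

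\section{Conclusions}
Together with the known case $N=1$, Theorem~\ref{thm:main} establishes the
sign predicted in~\cite{Sen} for all five models considered there. The
walls at one cusp enter only through Appell terms, which vanish in the
chamber. The effect of all the other walls is bounded by a product that
does not depend on the charge. The modularity of $\widetilde\Phi$ in genus
two was not needed, only its product expansion.

We have not treated orbifolds of composite order. The results of
Sec.~\ref{sec:cone} do not depend on the model, but the exponents and the
estimates of Secs.~\ref{sec:refl} and~\ref{sec:proof} would have to be
reconsidered.

\appendix
\section{Monotonicity of the Multiplicities}\label{app:mult}

\subsection{The exponents}
Let $\phi_{0,1}$ and $\phi_{-2,1}$ be the standard weak Jacobi forms of
index one~\cite{EZ}. Let $E_2=1-24\Sigma$ and
$E^{(N)}(\tau)=\frac{NE_2(N\tau)-E_2(\tau)}{N-1}$. The twisted elliptic
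genera of K3 are $\phi^{(0,0)}=2\phi_{0,1}$ and, for $r,s\not\equiv0\pmod N$,
\begin{gather*}
 \phi^{(0,s)}=\tfrac\kappa{12}\bigl(\phi_{0,1}+NE^{(N)}(\tau)\phi_{-2,1}\bigr),\\
 \phi^{(r,rk)}=\tfrac\kappa{12}\bigl(\phi_{0,1}
 -E^{(N)}(\tfrac{\tau+k}N)\phi_{-2,1}\bigr).
\end{gather*}
The group $SL(2,\oZ)$ permutes them through its action on
$(r,s)\in(\oZ/N)^2$. With $w=\exp2\pi i\tau$, the exponent of $1-X^\gamma$
in $\widetilde\Phi/X^\rho$ is the coefficient of
$w^{mn/N}\exp(2\pi i\ell z)$ in
\begin{equation}\label{avg}
 \frac1N\sum_{s\bmod N}\exp(-2\pi ism/N)\,\phi^{(n,s)}
\end{equation}
(see \cite{DJS,DS}). For $\exp2\pi iz=-y$, we have $\phi_{-2,1}=-A$ and
$\phi_{0,1}=12\widetilde A-E_2A$. This gives \eqref{phi} and~\eqref{F}.

Because the index is one, $c(\gamma)$ depends only on $\Delta(\gamma)$, the
parity of $\ell$, and the type. At $\Delta=-1,0,3,4,7,8,11,12$, the
coefficients of $A$ are $1,2,8,12,39,56,152,208$, and those of
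$\widetilde A$ are $0,1,4,6,24,36,108,152$. Equation \eqref{phi} then gives
the following twisted values of~$\mu$. The even rows have $\Delta=4i/N$ for
$i\geq0$, and the odd rows have $\Delta=4i/N-1$ for $i\geq1$. Each row ends
at its first $\Delta\geq13$. Untwisted values, where such vectors exist,
are in parentheses.
{\small
\[
\begin{array}{cl|l}
N&\ell&\mu\\\hline
2&\text{even}&8(12),32,112(104),320,800(816),1856,4032(4000),8320\\
 &\text{odd}&16,64,192,512(514),1232,2752,5824\\\hline
3&\text{even}&6(8),12,36,72,156,288,540(536),936,1620,2676(2680),4392\\
 &\text{odd}&6,18,42(44),90,180,342,618,1080,1836(1832),3042,4932\\\hline
5&\text{even}&4(4),4,12,16,28,44(40),72,104,156,220,324,448,640,864,\\
 &&1192,1608,2172,2888\\
 &\text{odd}&2,6,8,14,26,40,64,94,138,206,294,418,580,802,\\
 &&1102(1096),1494,2020,2688\\\hline
7&\text{even}&3(2),2,6,8,14,12,24,32,42,62,84,108,128,172,234,284,386,\\
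 &&476,614,712,924,1156(1096),1408,1772\\
 &\text{odd}&1,3,4,7,6,12,19(14),23,37,50,68,76,110,149(132),183,252,\\
 &&318,408,478,622,793,965,1235,1514,1875
\end{array}
\]}

\subsection{The estimate}
We use the Rademacher expansion~\cite{RZ,MM} in the following form.
Consider a component of a weakly holomorphic vector-valued modular form of
weight $-k<0$ with a unitary multiplier. Its coefficient of $w^a$, $a>0$,
is a sum over $c\geq1$ and over the residues coprime to~$c$. Each polar term
$Cw^{-b}$ of the corresponding modular transform contributes a number of
modulus
\begin{equation}\label{rad}
 |C|\,\frac{2\pi}c\Bigl(\frac ba\Bigr)^{\frac{k+1}2}
 I_{k+1}\Bigl(\frac{4\pi\sqrt{ab}}c\Bigr).
\end{equation}

\begin{Lemma}\label{lem:mono}
We have $\mu(\gamma)>0$ if $\Delta(\gamma)>0$. Let $\gamma$ and $\gamma'$
have discriminants $\Delta<\Delta'$, and suppose that they have the same
parity or that $\Delta'-\Delta\in\oZ$. Then $\mu(\gamma)\leq\mu(\gamma')$,
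unless $N=7$ and $(\Delta,\Delta')$ is $(0,\frac47)$,
$(\frac97,\frac{13}7)$, or $(\frac{16}7,\frac{20}7)$.
\end{Lemma}
\begin{proof}
We apply \eqref{rad} with $k=\frac12$ to the theta components
of~\eqref{avg}. Each $\phi^{(0,s)}$ has one polar term, with discriminant
$-1$ and coefficient~$2$. For $r\not\equiv0$, the form $\phi^{(r,s)}$ has no
polar term if $N\leq3$. If $N\geq5$, it has one, with discriminant
$-\delta=4/N-1$ and a coefficient of modulus~$h$. We set $\delta=0$ for
$N\leq3$.

If $N\nmid c$, exactly one summand of \eqref{avg} is transformed into some
$\phi^{(0,s)}$. The entries of the theta multiplier have modulus $1/\sqrt2$
for odd $c$. For even $c$, they have modulus at most $1$, and there are at
most $c/2$ residues.

Let $x=\pi\sqrt\Delta$ and
$J(x)=\sqrt{\pi x/2}\,I_{3/2}(x)=\cosh x-\frac{\sinh x}x$. The function
$J(x)/x^2$ is increasing, and we obtain
\[
 \Bigl|\frac{N\Delta}4\mu(\gamma)-J(x)\Bigr|
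 \leq\kappa\sqrt\delta\,J(\sqrt\delta\,x)+\sum_{c\geq2}n_c\sqrt c\,J(x/c)
 \leq2J(0.655x)+15J(x/2).
\]
Here $n_c=1+\kappa\delta^{3/2}<1.85$ for $N\nmid c$, and $n_c=N$ otherwise.

The function $J(x)\exp(-x)$ is increasing for $x\geq2$. For $\Delta\geq13$,
the relative error in $\mu(\gamma)\approx4J(x)/(N\Delta)$ is therefore at
most
\[
 2\exp(-0.345x)+15\exp(-x/2)\leq1.05/x .
\]
Increasing $\Delta$ by at least $4/7$ increases $\log(J(x)/\Delta)$ by at
least $2.29/x$, which exceeds $\log\frac{x+1.05}{x-1.05}$. This proves the
lemma for $\Delta\geq13$. For $\Delta<13$, it is read off from the table,
in which the last entry of each row exceeds all entries with the same $N$
and $\Delta<13$.
\end{proof}

\section{Growth of the Function $g$}\label{app:g}
\begin{Lemma}\label{lem:g}
For real $B\geq1$, we have $g(B)\geq81^{\sqrt B}/84$.
\end{Lemma}
\begin{proof}
The right-hand side is convex, and $g$ is linear between integers, so we
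can take $B=n\in\oZ$. For $n\leq15$, the inequality follows from the values
\begin{gather*}
 g(n)=1,\ 6,\ 25,\ 84,\ 248,\ 664,\ 1654,\ 3884,\ 8694,\ 18684,\\
 38782,\ 78088,\ 153087,\ 293046,\ 549095 .
\end{gather*}

For $n\geq16$, we start from $n\,\pp(n)=4\sum_i\sigma(i)\pp(n-i)$. Since
$\sum_{i\leq I}\sigma(i)\leq I^2$, partial summation gives
$g(n)\geq n\,\pp(n)/8$. We apply \eqref{rad} to $\eta^{-4}$. Its first term
is
\[
 T(n)=2\pi(6n-1)^{-3/2}I_3\bigl(\tfrac{2\pi}3\sqrt{6n-1}\bigr).
\]
Because $I_3(x/c)\leq c^{-3}I_3(x)$, we have
$|\pp(n)/T(n)-1|\leq\zeta(3)/\zeta(4)-1<1/9$.

The function $G(x)=\sqrt x\,I_3(x)$ satisfies $G''\geq G$ and
$G(0)=G'(0)=0$, so $G'\geq G$. It follows that $nT(n)81^{-\sqrt n}$ is
increasing for $n\geq16$. With $\pp(16)=353017$, we obtain
\[
 \frac{g(n)}{81^{\sqrt n}}\geq\frac{8}{10}\cdot\frac{16\,\pp(16)}{8\cdot81^4}
 >\frac1{84}.\qedhere
\]
\end{proof}

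\begin{thebibliography}{99}
\bibitem{BSS} A.~Bhand, A.~Sen, and R.~K.~Singh, \textit{Mock modularity in
CHL models}, preprint (2023).
\bibitem{BM} K.~Bringmann and S.~Murthy, \textit{On the positivity of black
hole degeneracies in string theory}, Commun. Number Theory Phys. 7 (2013).
\bibitem{CD} A.~Chattopadhyaya and J.~R.~David, \textit{Properties of dyons
in $\mathcal N=4$ theories at small charges}, JHEP 05 (2019) 005.
\bibitem{CDa} M.~C.~N.~Cheng and A.~Dabholkar,
\textit{Borcherds--Kac--Moody symmetry of $\mathcal N=4$ dyons}, Commun.
Number Theory Phys. 3 (2009).
\bibitem{DMZ} A.~Dabholkar, S.~Murthy, and D.~Zagier, \textit{Quantum black
holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{DJS} J.~R.~David, D.~P.~Jatkar, and A.~Sen, \textit{Product
representation of dyon partition function in CHL models}, JHEP 06 (2006) 064.
\bibitem{DS} J.~R.~David and A.~Sen, \textit{CHL dyons and statistical
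entropy function from D1--D5 system}, JHEP 11 (2006) 072.
\bibitem{EZ} M.~Eichler and D.~Zagier, \textit{The Theory of Jacobi Forms},
Birkh\"auser, 1985.
\bibitem{JS} D.~P.~Jatkar and A.~Sen, \textit{Dyon spectrum in CHL models},
JHEP 04 (2006) 018.
\bibitem{Kac} V.~G.~Kac, \textit{Representations of classical Lie
superalgebras}, Lecture Notes in Math. 676, Springer, 1978, 597--626.
\bibitem{MM} J.~Manschot and G.~W.~Moore, \textit{A modern Farey tail},
Commun. Number Theory Phys. 4 (2010).
\bibitem{RZ} H.~Rademacher and H.~S.~Zuckerman, \textit{On the Fourier
coefficients of certain modular forms of positive dimension}, Ann. of Math.
39 (1938) 433--462.
\bibitem{Reu} C.~Reutenauer, \textit{Free Lie Algebras}, Oxford Univ. Press,
1993.
\bibitem{Ros} M.~Rossell\'o, \textit{The immortal dyon index is positive},
preprint (2024).
\bibitem{STT} A.~M.~Semikhatov, A.~Taormina, and I.~Yu.~Tipunin,
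\textit{Higher-level Appell functions, modular transformations, and
characters}, arXiv:math/0311314.
\bibitem{Sen} A.~Sen, \textit{How do black holes predict the sign of the
Fourier coefficients of Siegel modular forms?}, Gen. Rel. Grav. 43 (2011),
arXiv:1008.4209.
\bibitem{Singh} R.~K.~Singh, \textit{Generating function of single-centered
black hole index in CHL models}, arXiv:2606.19479.
\end{thebibliography}

\end{document}
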